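# A short proof of Lenart's formula for Macdonald polynomials and of his compression theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenart expressed the Macdonald polynomial $P_\lambda$, for $\lambda$ with distinct parts, as a sum over non-attacking fillings. He also showed that each term is the sum of one fibre of terms in the Ram–Yip formula. We prove the formula directly from Macdonald's difference operator, without alcove walks, Hecke algebras or nonsymmetric Macdonald polynomials. We then prove the compression theorem from one elementary lemma. The same lemma is the main step in a short proof of Lenart's compression theorem in type $C$.

## 1. The theorem and its earlier proofs

Write $\chi(\cdot)$ for the truth value of a statement. Fix $n\ge2$ and $\lambda_1>\dots>\lambda_{n-1}>\lambda_n=0$.

**Fillings.** The cells of $\lambda$ are the pairs $(i,j)$ with $1\le j\le\lambda_i$. Column $j$ has height $h_j=\lambda'_j$, and $n(\lambda)=\sum_i(i-1)\lambda_i$. For $u=(i,j)$ put
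$$\operatorname{arm}u=\lambda_i-j,\qquad \operatorname{leg}u=h_j-i,\qquad u^+=(i,j+1).$$
Call $u$ *inner* if $u^+\in\lambda$. The *reading order* runs down column 1, then down column 2, and so on. Two cells *attack* if they lie in the same column, or if they are $(k,j)$ and $(i,j+1)$ with $i<k$.

Let $\mathcal T$ be the set of fillings $\sigma:\lambda\to\{1,\dots,n\}$ in which attacking cells have different entries. The content $\operatorname{ct}\sigma$ lists the multiplicities of the letters. Let $\operatorname{Inv}\sigma$ be the set of attacking pairs whose earlier cell has the larger entry. Let $\operatorname{Des}\sigma$ and $\operatorname{Diff}\sigma$ be the sets of inner cells with $\sigma(u)>\sigma(u^+)$ and $\sigma(u)\ne\sigma(u^+)$, respectively. Put
$$\operatorname{maj}\sigma=\sum_{u\in\operatorname{Des}\sigma}\operatorname{arm}u,\qquad \operatorname{inv}\sigma=|\operatorname{Inv}\sigma|-\sum_{u\in\operatorname{Des}\sigma}\operatorname{leg}u,$$
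$$\operatorname{wt}\sigma=t^{\,n(\lambda)-\operatorname{inv}\sigma}\,q^{\operatorname{maj}\sigma}\prod_{u\in\operatorname{Diff}\sigma}\frac{1-t}{1-q^{\operatorname{arm}u}\,t^{\operatorname{leg}u+1}}.$$

**Folding pairs.** Let $(i,k)$ denote both a transposition and the root $\varepsilon_i-\varepsilon_k$. Lenart's chain is $\Gamma=\Gamma_{\lambda_1}\cdots\Gamma_2$, where $\Gamma_j$ is the concatenation, for $i=h_j,\dots,1$, of the *runs*
$$(i,n),\ (i,n-1),\ \dots,\ (i,h_{j-1}+1).$$
The two cases in his definition are $h_{j-1}=h_j$ and $h_{j-1}=h_j+1$.

A *folding pair* $(w,T)$ consists of $w\in S_n$ and a set $T$ of places in $\Gamma$, called *folds*. Multiply $w$ on the right by the folds, in order, ending at $wT$. A fold is *negative* if it increases the length $\ell$. Let $\pi_j$ be the current permutation at the start of $\Gamma_j$, with $\pi_1=wT$. The filling $f(w,T)$ has the entry $\pi_j(i)$ in cell $(i,j)$. The Ram–Yip weight is
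$$\operatorname{RY}(w,T)=t^{(\ell(w)-\ell(wT)-|T|)/2}\prod_{\text{folds}}\frac{(1-t)\,y^{\chi(\text{the fold is negative})}}{1-y},$$
where $y=q^{\operatorname{arm}(i,j-1)}t^{k-i}$ for a fold $(i,k)$ in $\Gamma_j$.

Attach to the $l$-th occurrence of a root $\beta$ in $\Gamma$ the reflection in the hyperplane $\langle x,\beta^\vee\rangle=l$. Then $\mu(T)$ is the image of $\lambda$ under the product of the affine reflections of the folds, written in their order in $\Gamma$.

**Theorem 1** (Lenart [L1, Theorems 2.6 and 5.5]).

**(a)** $\displaystyle P_\lambda(x_1,\dots,x_n;q,t)=\sum_{\sigma\in\mathcal T}\operatorname{wt}(\sigma)\,x^{\operatorname{ct}\sigma}$.

**(b)** The image of $f$ is $\mathcal T$, and $w(\mu(T))=\operatorname{ct}f(w,T)$ for every folding pair. For every $\sigma\in\mathcal T$,
$$\sum_{(w,T)\in f^{-1}(\sigma)}\operatorname{RY}(w,T)=\operatorname{wt}\sigma .$$

### Earlier proofs

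Lenart [L2] proves (b) by a six-case induction for one run, followed by a two-column computation and an assembly of the columns. He deduces (a) from the Ram–Yip formula [RY], which rests on intertwiners in the double affine Hecke algebra. Guo and Ram [GR] recast the compression as a box-by-box recursion, again using intertwiners.

Part (a) is also a special case of later formulas that allow repeated parts.

- Corteel, Mandelshtam and Williams [CMW] verify exchange and rotation relations for multiline queues. They identify the sum through Cherednik operators and nonsymmetric Macdonald polynomials.
- Mandelshtam [Man] and Jin and Lin [JL] start from formulas for modified Macdonald polynomials and use superization.

Related nonsymmetric formulas are proved in [HHL] and, by vertex models, in [BW].

### What is new

The statements are Lenart's, and the contribution is their proofs.

1. We prove (a) independently of (b) and of every other combinatorial formula for Macdonald polynomials. The only quoted results are the two textbook facts below.
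2. For (b), we observe that a fold and a cell have the *same* weight function. The compression formula then follows from two one-line identities, with no two-column computation. Together, (a) and (b) give the Ram–Yip formula for $\Gamma$ as a corollary.
3. The lemma behind (b) applies unchanged in type $C$. Section 5 uses it to prove the other compression theorem of [L1]. That section is not needed for Theorem 1.

Several ideas are borrowed. Combining exchange relations with rotation comes from [KT, CGW, CMW], and our exchange condition is a form of a symmetry criterion in [HHL]. Circular weights appear in [CMW]. Cells are added one at a time in [GR], and undoing the folds one at a time is Lenart's idea.

### The two quoted facts

We work over $\mathbb Q(q,t)$.

**(M1)** [M, VI.3–4]. The $P_\nu$ with at most $n$ parts form a basis of the symmetric polynomials in $x_1,\dots,x_n$. The coefficient of $x^\nu$ in $P_\nu$ is 1. Each $P_\nu$ is an eigenfunction of
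$$\mathcal DF=\sum_{r=1}^n\Big(\prod_{k\ne r}\frac{tx_r-x_k}{x_r-x_k}\Big)F(x_1,\dots,qx_r,\dots,x_n)$$
with eigenvalue $\sum_rq^{\nu_r}t^{n-r}$. These eigenvalues are distinct, so this is one of the standard definitions of $P_\nu$.

**(M2)** [M, III (1.4), with the variables reversed]. If $\Delta=\prod_{a<b}\frac{tx_a-x_b}{x_a-x_b}$, then
$$\sum_{\pi\in S_n}\pi(\Delta)=[n]_t!:=\prod_{k=1}^n\frac{1-t^k}{1-t}.$$

## 2. Two product forms of the weight

Put $\kappa_z(a,a)=1$, and $\kappa_z(a,b)=(1-t)z^{\chi(a>b)}/(1-tz)$ for $a\neq b$. With $z_u=q^{\operatorname{arm}u}t^{\operatorname{leg}u}$, the definition of the weight reads
$$\operatorname{wt}\sigma=t^{\,n(\lambda)-|\operatorname{Inv}\sigma|}\prod_{u\text{ inner}}\kappa_{z_u}\big(\sigma(u),\sigma(u^+)\big).\tag{1}$$

Now place the letters in increasing order on a circle. Let $\operatorname{arc}(a,b)$ be $\{c:a<c<b\}$ if $a\le b$, and $\{c:c>a\text{ or }c<b\}$ if $a>b$. For a parameter $Q$ and a set $S$ of letters other than $a,b$, put
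$$K^Q_S(a,a)=1,\qquad K^Q_S(a,b)=\frac{(1-t)\,Q^{\chi(a>b)}\,t^{|S\cap\operatorname{arc}(a,b)|}}{1-Qt^{|S|+1}}\quad(a\ne b).$$
In travelling from $a$ to $b$, we collect a factor $t$ at each element of $S$, and a factor $Q$ on passing from the largest letter to the smallest. A full turn collects $Qt^{|S|}$.

Let $S(u)$ be the set of entries below $u$ in its column. Then
$$\operatorname{wt}\sigma=\prod_{u\text{ inner}}K^{q^{\operatorname{arm}u}}_{S(u)}\big(\sigma(u),\sigma(u^+)\big).\tag{2}$$
Indeed, $n(\lambda)$ counts the pairs $(u,v)$ with $v$ below $u$ in the same column. Such a $u$ is inner, because the parts of $\lambda$ are distinct. Every attacking pair occurs exactly once as $(u,v)$ or $(v,u^+)$. If $a,c,b$ are the entries of $u,v,u^+$, the contribution of $(u,v)$ to $n(\lambda)-\operatorname{inv}\sigma$ is therefore
$$1-\chi(a>c)-\chi(c>b)+\chi(a>b)=\chi\big(c\in\operatorname{arc}(a,b)\big).$$
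This proves (2).

## 3. Proof of Theorem 1(a)

Let $F$ be the right side of (a). Write $F=\sum_{w\in S_n}F_w$, where $F_w$ collects the fillings with first column $w(1),\dots,w(n-1)$.

### Step 1: exchanging two letters

Fix $i<n$, and let $s$ exchange the letters $i$ and $i+1$. Let $A$ be the ring of polynomials in $x_1,\dots,x_n$ that are symmetric in $x_i,x_{i+1}$. Consider the module of pairs
$$M=A\cdot(t,1)+A\cdot(x_i,x_{i+1}).$$
Checking the two generators shows that
$$(g,g')\in M\quad\Longrightarrow\quad g+g'\in A\ \text{ and }\ (tx_ig',\,x_{i+1}g)\in M.\tag{3}$$

All words below have distinct letters. A family of polynomials $H(v)$, indexed by the words of a fixed length, is *good* if

- $H(v)\in A$ whenever $v$ contains neither $i$ nor $i+1$;
- $(H(v),H(sv))\in M$ whenever the first letter of $v$ that lies in $\{i,i+1\}$ is $i$.

**Lemma 2.** Let $H'$ be good. Define $G$ by one of the two rules
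$$G(a,v)=H'(v)\qquad\text{or}\qquad G(a,v)=\sum_{b\notin v}\kappa_z(a,b)\,H'(vb).$$
Then the family $H(av)=x_a\,t^{-\#\{c\in v\,:\,c<a\}}\,G(a,v)$ is good.

*Proof.* Suppose first that $v$ contains $i$ or $i+1$. Applying $s$ to $av$ if necessary, assume that the first of these in $v$ is $i$. Neither $a$ nor $b$ equals $i$, so $\kappa_z(sa,sb)=\kappa_z(a,b)$. Hence
$$(g,g'):=(G(a,v),G(sa,sv))\in M$$
under either rule. If $a\ne i+1$, then $(H(av),H(s(av)))$ is a power of $t$ times $x_a(g,g')$. If $a=i+1$, then $(H(s(av)),H(av))$ is a power of $t$ times $(tx_ig',x_{i+1}g)$. Both pairs lie in $M$.

Now suppose that $v$ contains neither letter. Under the first rule, $G(a,v)$ lies in $A$ and does not depend on $a$, which suffices. Under the second rule, let
$$(g,g')=\big(H'(v\,i),\,H'(v\,(i+1))\big)\in M.$$
All the other $H'(vb)$ lie in $A$. If $a\notin\{i,i+1\}$, then $\kappa_z(a,i)=\kappa_z(a,i+1)$, so $H(av)\in A$ by (3).

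For the remaining two values of $a$, put $\gamma=(z-1)/(1-tz)$. Then $\kappa_z(i,i+1)=1+t\gamma$ and $\kappa_z(i+1,i)=1+\gamma$. Thus $G(i,v)=C+t\gamma g'$ and $G(i+1,v)=C+\gamma g$, with the same $C\in A$. Up to a power of $t$, the pair $(H(i\,v),H((i+1)\,v))$ equals
$$C\,(x_i,x_{i+1})+\gamma\,(tx_ig',x_{i+1}g),$$
which lies in $M$ by (3). ∎

The *window* of a cell $u=(r,j)$ consists of $u$ and the later cells that attack it:
$$(r,j),\dots,(h_j,j),\ (1,j+1),\dots,(r-1,j+1).$$
These cells attack one another. To get the window of the next cell, delete $u$, and append $u^+$ if $u$ is inner.

Consider the non-attacking fillings of the cells from $u$ onward that have the word $v$ in the window of $u$. Let $H_u(v)$ be the sum over these fillings of $x^{\text{content}}\,t^{-\#\text{inversions}}$ times the factors $\kappa$ in (1) that belong to these cells. Removing the cell $u$ expresses $H_u$ through the family of the next cell, exactly as in Lemma 2. The second rule applies, with $z=z_u$, if $u$ is inner, and the first rule applies otherwise.

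After the last cell the family is $H(\varnothing)=1$, which is good. So every $H_u$ is good. By (1), $F_w=t^{n(\lambda)}H_{(1,1)}(w(1)\cdots w(n-1))$. Therefore
$$(F_w,F_{sw})\in M\qquad\text{whenever $i$ precedes $i+1$ in $w$.}\tag{4}$$
This holds for every $i$, so $F$ is symmetric by (3).

### Step 2: rotating the alphabet

Let $\sigma^-$ be obtained from $\sigma$ by subtracting 1 modulo $n$ from every entry. This operation permutes $\mathcal T$ and preserves arcs. By (2), it changes only the factor $q^{\operatorname{maj}}$ of the weight.

Suppose that $\sigma$ contributes to $F_w$, and put $e_{r,j}=\chi(\sigma(r,j)=1)$. Rotation changes $\chi(a>b)$ by $\chi(a=1)-\chi(b=1)$. Hence
$$\operatorname{maj}\sigma^--\operatorname{maj}\sigma=\sum_{(r,j)\text{ inner}}(\lambda_r-j)(e_{r,j}-e_{r,j+1})=\lambda_{w^{-1}(1)}-\sum_{(r,j)\in\lambda}e_{r,j}.$$
The last sum is the exponent of $x_1$ in $x^{\operatorname{ct}\sigma}$. Summing over $\sigma$ and using the symmetry of $F$, we get
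$$\sum_wq^{\lambda_{w^{-1}(1)}}F_w=F(x_2,\dots,x_n,qx_1)=F(qx_1,x_2,\dots,x_n).\tag{5}$$

### Step 3: the eigenvalue

Put $\operatorname{Sym}g=\sum_{\pi\in S_n}\pi(g\Delta)$. If $(g,g')\in M$, then $g-tg'\in(x_i-tx_{i+1})A$. So $(g-tg')\Delta$ is antisymmetric in $x_i,x_{i+1}$, and $\operatorname{Sym}g=t\operatorname{Sym}g'$.

Let $d(w)$ be the number of pairs $a<b$ with $w(a)<w(b)$. By (4), $t^{-d(w)}\operatorname{Sym}F_w$ does not depend on $w$. Also $\sum_wt^{d(w)}=[n]_t!$, and $\operatorname{Sym}F=[n]_t!\,F$ by (M2). Hence
$$\operatorname{Sym}F_w=t^{d(w)}F.$$

Apply $\operatorname{Sym}$ to (5). On the left, the sum of $t^{d(w)}$ over the $w$ with $w(r)=1$ is $t^{n-r}[n-1]_t!$. On the right, sum first over the permutations of $x_2,\dots,x_n$. By (M2), the result is $[n-1]_t!\,\mathcal DF$. Thus
$$\mathcal DF=\Big(\sum_rq^{\lambda_r}t^{n-r}\Big)F,$$
and $F$ is a scalar multiple of $P_\lambda$ by (M1).

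### Step 4: the scalar

Suppose that $\operatorname{ct}\sigma=\lambda$. Column $j$ contains at most $\min(k,h_j)$ letters $\le k$, and $\sum_j\min(k,h_j)=\lambda_1+\dots+\lambda_k$. So column $j$ consists of $1,\dots,h_j$.

Each entry $\sigma(r,j+1)$ therefore occurs in column $j$, and by the non-attacking condition it occurs in a row $\le r$. By induction on $r$, that row is $r$. So the rows are constant. Their lengths are distinct, so row $r$ is filled with $r$. This filling has weight 1 by (2). Hence $F=P_\lambda$. ∎

## 4. Proof of Theorem 1(b)

### The carrier lemma

Fix $Q$ and any finite totally ordered alphabet, and write $K_S=K_S^Q$. Consider the following game. A state consists of a letter $a$, called the *carrier*, and two disjoint sets $S,U$ not containing $a$. At each step a letter $c$ is removed from $U$, by any rule, which may depend on earlier moves. We then make one of two moves:

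- *skip*, with weight 1: the letter $c$ joins $S$;
- *swap*, with weight $K_S(a,c)$: the letter $a$ joins $S$, and $c$ becomes the carrier.

The game ends when $U$ is empty. The weight of a play is the product of the weights of its moves.

**Lemma 3.** For $b\in U\cup\{a\}$, the plays ending with carrier $b$ have total weight $K_S(a,b)$.

*Proof.* If $b=a$, we must always skip. If $b$ is the first letter $c$ presented, we must swap once and then always skip. Otherwise, by induction on $|U|$, the total weight is
$$K_{S\cup\{c\}}(a,b)+K_S(a,c)\,K_{S\cup\{a\}}(c,b).$$
Put $z=Qt^{|S|}$, and multiply this by $(1-t^2z)/K_S(a,b)$. If $c\in\operatorname{arc}(a,b)$, we get
$$t(1-tz)+(1-t)=1-t^2z.$$
If not, then $a\in\operatorname{arc}(c,b)$, and the trip $a\to c\to b$ is the trip $a\to b$ plus one full turn. We get
$$(1-tz)+(1-t)tz=1-t^2z.\qquad∎$$

### The weight of a fold

Distribute the power of $t$ in $\operatorname{RY}(w,T)$ among the folds, giving $t^e$ with $e=(\ell(v)-\ell(v')-1)/2$ to the fold $v\to v'=v\,(i,k)$. Suppose that this fold lies in $\Gamma_j$. Put $Q=q^{\operatorname{arm}(i,j-1)}$, $a=v'(i)$ and $c=v'(k)$. Let $B$ be the set of entries strictly between positions $i$ and $k$, so that $y=Qt^{|B|+1}$.

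A transposition changes the number of inversions by one plus twice the number of entries that lie between the two exchanged entries in both position and value. So there are two cases.

- If $a<c$, the fold is not negative, and $e=|B\cap\operatorname{arc}(a,c)|$.
- If $a>c$, the fold is negative, and $e=-1-|B\setminus\operatorname{arc}(a,c)|$. Thus $t^ey=Qt^{|B\cap\operatorname{arc}(a,c)|}$.

In both cases the fold has weight $K^Q_B(a,c)$.

### The image and the fibres of $f$

We may specify a folding pair by $\pi_1$ and $T$. Choosing $\pi_1$ is the same as choosing the first column of $\sigma=f(w,T)$. Starting from $\pi_1$, undo the folds from last to first.

Associate the run of $\Gamma_j$ with first index $i$ to the inner cell $u=(i,j-1)$. The runs are then undone in the reading order of these cells. With $h=h_{j-1}$, the run of $u$ is undone in the order $(i,h+1),\dots,(i,n)$. It changes only position $i$ and positions beyond $h$. So just before it is undone, positions $1,\dots,h$ hold
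$$\sigma(1,j),\dots,\sigma(i-1,j),\ \ \sigma(u),\ \ \sigma(i+1,j-1),\dots,\sigma(h,j-1),$$
and afterwards position $i$ holds $\sigma(u^+)$.

By the fold weight just computed, undoing this run is the game of Lemma 3. Here $Q=q^{\operatorname{arm}u}$, $a=\sigma(u)$, $S=S(u)$, and $U$ is the set of letters beyond position $h$. The possible final carriers are the letters of $U\cup\{a\}$. These are exactly the letters absent from the earlier cells attacking $u^+$. Hence the image of $f$ is $\mathcal T$.

For a prescribed $\sigma(u^+)$, the run has total weight $K^{Q}_{S(u)}(\sigma(u),\sigma(u^+))$, whatever the order of the letters in $U$. The totals for successive runs therefore multiply. By (2), their product is $\operatorname{wt}\sigma$.

### The content

The next lemma holds in any root system.

**Lemma 4.** Cut $\Gamma$ into consecutive, possibly empty, segments numbered $1,\dots,m$. Let $v_s$ be the current Weyl group element at the start of segment $s$. Let $0=\eta_0,\eta_1,\dots,\eta_m=\lambda$ be points such that all the affine reflections attached to segment $s$ fix $\eta_s$. Then
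$$w(\mu(T))=\sum_sv_s(\eta_s-\eta_{s-1}).$$

*Proof.* Let $g_s$ be $w$ times the affine reflections of the folds before segment $s$. Its linear part is $v_s$, so
$$g_{s+1}(\eta_s)=g_s(\eta_s)=g_s(\eta_{s-1})+v_s(\eta_s-\eta_{s-1}).$$
Sum over $s$, using $g_1(0)=0$ and $g_{m+1}(\lambda)=w(\mu(T))$. ∎

Put $\omega_h=\varepsilon_1+\dots+\varepsilon_h$. The root $(i,k)$ occurs in $\Gamma_j$ exactly when $\lambda_k+1<j\le\lambda_i$. Its hyperplane there is therefore $x_i-x_k=\lambda_i-j+1$. This hyperplane contains the point $\sum_{j'\ge j}\omega_{h_{j'}}$, whose $r$-th coordinate is $\max(\lambda_r-j+1,0)$.

Apply Lemma 4 to the segments $\Gamma_{\lambda_1},\dots,\Gamma_2$ and an empty last segment. It gives
$$w(\mu(T))=\sum_j\pi_j(\omega_{h_j})=\operatorname{ct}f(w,T).$$
This completes the proof of Theorem 1. ∎

## 5. Compression in type $C$

### Statement

Now let $\lambda_1>\dots>\lambda_n>0$. Letters and positions are ordered as $1<\dots<n<\bar n<\dots<\bar1$, with $\bar a=-a$ and $\varepsilon_{\bar a}=-\varepsilon_a$. A signed permutation satisfies $v(\bar p)=\overline{v(p)}$. The symbol $(r,p)$ denotes the root $\varepsilon_r-\varepsilon_p$ and its reflection. For $r<p$, this reflection lowers the length of $v$ exactly when $v(r)>v(p)$.

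Define *blocks* $\Gamma'_j=((1,\bar\jmath),\dots,(j-1,\bar\jmath))$ and $\Gamma_j(k)=\Gamma'_jR_j(k)$, where the run $R_j(k)$ is
$$(j,\overline{k+1}),\dots,(j,\bar n),\ (j,\bar\jmath),\ (j,n),\dots,(j,k+1).$$
The chain is $\Gamma^{\lambda_1}\cdots\Gamma^1$, where $\Gamma^i=\Gamma'_2\cdots\Gamma'_k\,\Gamma_1(k)\cdots\Gamma_k(k)$ with $k=h_i$.

A folding pair is *positive* if every fold lowers the length. For such a pair, $\hat f(w,T)$ is a sequence of columns, one for each block except the last $n-1$. The column of a block in $\Gamma^i$ lists the first $h_i$ entries of the current permutation at the start of that block.

The set $\hat{\mathcal T}$ consists of the sequences of columns of these heights, each with distinct absolute values, that satisfy the following condition. Let $D$ be a column of height $k$, other than the last, belonging to $\Gamma'_j$ or $\Gamma_j(k)$. Let $C$ be the next column, truncated to height $k$. Then $D\ge C$ entrywise, and there are $r_1<\dots<r_d<j$ such that, with $D_s=D\,(r_1,\bar\jmath)\cdots(r_s,\bar\jmath)$:

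- for the block $\Gamma'_j$, we have $C=D_d$;
- for the block $\Gamma_j(k)$, the columns $C$ and $D_d$ agree outside position $j$, and $C(j)\le D_d(j)$.

Write $E[r,j]=\{E(r),\dots,E(j)\}$. With $I=\operatorname{arc}(\overline{E(j)},E(r))$, put
$$\nu(E;r,j)=\big|I\cap E[r+1,j-1]\big|+\big|I\setminus\pm E[1,j]\big|+\chi\big(E(r),E(j)\text{ are both barred}\big).$$
Define
$$N(D,C)=\sum_{s=1}^d\nu(D_{s-1};r_s,j)+\big|D[j+1,k]\cap\operatorname{arc}(C(j),D_d(j))\big|,$$
$$\operatorname{des}(D,C)=d+\chi\big(C(j)\ne D_d(j)\big).$$
The last indicator is misprinted as a Kronecker delta in [L1]; we follow the full version [L3].

Let $\operatorname{des}\sigma$ be the sum of the $\operatorname{des}(D,C)$. Let $N(\sigma)$ be the sum of the $N(D,C)$ plus the number of inversions of the last column. Finally, for each $i$ take the column at the start of $\Gamma^i$ and the column at the start of its block $\Gamma_1(h_i)$, counted twice if they coincide. Then $\operatorname{ct}\sigma$ is half the sum of $\varepsilon_a$ over all their entries $a$.

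**Theorem 5** (Lenart [L1, Theorem 6.5], [L3]). The image of $\hat f$ is $\hat{\mathcal T}$, and $w(\mu(T))=\operatorname{ct}\hat f(w,T)$. For every $\sigma\in\hat{\mathcal T}$,
$$\sum_{(w,T)\in\hat f^{-1}(\sigma)}t^{(\ell(w)+\ell(wT)-|T|)/2}(1-t)^{|T|}=t^{N(\sigma)}(1-t)^{\operatorname{des}\sigma}.$$

### Proof

**The content.** Put $k=h_i$ and $\eta=\sum_{i'>i}\omega_{h_{i'}}$. A positive root $\beta$ occurs $\langle\omega_k,\beta^\vee\rangle$ times in $\Gamma^i$. The primed blocks consist of the first occurrences of the roots that occur twice. So their affine reflections fix $\eta+\omega_k/2$, and the remaining reflections of $\Gamma^i$ fix $\eta+\omega_k$. Now apply Lemma 4.

**The weight of a fold.** The weight of $(w,T)$ is $t^{\ell(wT)}$ times a factor $(1-t)t^e$ for each fold $v\to v'$, where $e=(\ell(v)-\ell(v')-1)/2$. Consider a fold $(r,p)$ with $a=v'(r)<c=v'(p)$.

The number $2\ell(v)$ is the number of inversions of $v(1)\cdots v(n)v(\bar n)\cdots v(\bar1)$ plus the number of barred letters in $v[1,n]$. The transposition rule from Section 4 therefore gives
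$$e=\#\{m\in J:v'(m)\in\operatorname{arc}(a,c)\}+\delta,\tag{6}$$
with $J$ and $\delta$ as follows.

| Fold | $J$ | $\delta$ |
|---|---|---|
| $p\le n$ | $\{m:r<m<p\}$ | $0$ |
| $p=\bar r$ | $\{m:r<m\le n\}$ | $0$ |
| $p$ barred, $p\ne\bar r$ | $\{m:r<m<p,\ m\neq\bar p\}$ | $\chi(a\le n<c)$ |

In the last case, the two exchanges contribute a further $2\chi(a<\bar c<c)+2\chi(a<\bar a<c)=2\delta$ inversions, and the number of barred letters changes by $2\delta$. In particular, a fold $(r,\bar\jmath)$ with $r<j$ has $e=\nu(v;r,j)$.

**A run.** Undo $R_j(k)$, visiting the positions
$$p=k+1,\dots,n,\ \bar\jmath,\ \bar n,\dots,\overline{k+1}$$
in this order. Let the carrier $a$ be the letter in position $j$. Let $S$ consist of the letters in positions $j+1,\dots,k$ and in the positions already visited.

A fold with $p\ne\bar\jmath$ also exchanges positions $\bar\jmath$ and $\bar p$. These are either both visited or both unvisited, so this extra exchange does not affect $S$. Thus $a$ and $S$ evolve as in the game of Lemma 3.

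Moreover, (6) says that $e=|S\cap\operatorname{arc}(a,c)|$ in all three cases. In the last case, the letters $\bar a,\bar c\in S$ account for $\delta$. A fold is allowed only if $a<c$, so its weight is $K^0_S(a,c)$. Hence Lemma 3 applies with $Q=0$.

**The last $n$ blocks.** These list the roots $\varepsilon_r+\varepsilon_j$, $r\le j$, in increasing order of $2^r+2^j$. For one such root $\beta=\varepsilon_r+\varepsilon_j$, let $Y$ be the set of later roots in the list. Let $X$ consist of the earlier roots and all the $\varepsilon_a-\varepsilon_b$ with $a<b\le n$. Let $\ell_X(v)$ count the roots of $X$ that $v$ makes negative, and define $\ell_Y$ likewise.

We claim that the continuations from $v$, starting just before $\beta$, have total weight $t^{\ell_X(v)}$, including the factor $t^{\ell(wT)}$. We use backward induction. At the end of the list, $X$ contains all the positive roots and the claim is clear. If $v(\beta)>0$, no fold is possible and the induction step is immediate.

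Otherwise put $v'=vs_\beta$. The vector with coordinates $\xi_m=2^r+2^j-2^{m+1}$ is orthogonal to $\beta$, positive on $X$ and negative on $Y$. So $s_\beta$ permutes $X\cup(-Y)$, and $\ell_X-\ell_Y$ has the same value at $v$ and $v'$. It follows that $e=\ell_X(v)-\ell_X(v')$. The total weight is
$$t^{\ell_X(v)+1}+(1-t)\,t^{e+\ell_X(v')}=t^{\ell_X(v)},$$
as claimed. At the start of the list, $\ell_X(v)$ is the number of inversions of the last column.

**Assembly.** A length-lowering fold in a block of height $k$ lowers each of the first $k$ entries that it changes. The run $R_j(k)$ changes only the $j$-th of these entries. Hence $\hat f$ takes values in $\hat{\mathcal T}$.

Conversely, fix $\sigma\in\hat{\mathcal T}$. Its last column is a whole signed permutation, and we have summed the continuations from it. Work backwards from that column through the other blocks.

In the block leading from $D$ to $C$, the folds in $\Gamma'_j$ are forced, because $r_1,\dots,r_d$ are the positions before $j$ where $D$ and $C$ differ. These folds lower the length, since $D\ge C$. By (6), their weights are $(1-t)t^{\nu(D_{s-1};r_s,j)}$.

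If the block has a run, then $D_d(j)$ is an available carrier, because the entries of $D_d$ have distinct absolute values. By Lemma 3, the run contributes $K^0_{D[j+1,k]}(C(j),D_d(j))$, whatever the entries beyond position $k$.

The block therefore contributes $t^{N(D,C)}(1-t)^{\operatorname{des}(D,C)}$. Multiplying all the contributions gives the formula. Its right side is nonzero, so the fibre is nonempty. ∎

Schwer's formula [S, R] states that the type $C$ Hall–Littlewood polynomial is
$$P_\lambda(x;t)=\sum_{(w,T)\text{ positive}}t^{(\ell(w)+\ell(wT)-|T|)/2}(1-t)^{|T|}\,x^{w(\mu(T))}.$$
Quoting it, as Lenart does, turns Theorem 5 into his tableau formula [L1, Theorem 3.1].
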